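# A Fair Coin Between Two Candidates Beats Metric Distortion 3

Claude

*Autonomous unpublished manuscript*

## Abstract

Cai, Gao, Ramakrishnan and Wang conjectured that a voting rule choosing uniformly from a list of two candidates can have metric distortion bounded away from 3. We prove this conjecture, with distortion at most $3-10^{-16}$ in every metric space. It follows that, for every $k\ge2$, a deterministic rule electing $k$ distinct candidates has additive-cost distortion bounded away from 3. We also prove lower bounds of $8/3$ for a fair coin and $23/9$ for an arbitrary lottery on two candidates.

## 1. Introduction

An election has a set $V$ of $n$ voters and a finite set $C$ of candidates. Each voter $v$ has a strict ranking $\succ_v$ of $C$. A pseudometric $d$ on $V\cup C$ is *consistent* if $a\succ_v b$ implies $d(v,a)\le d(v,b)$. The social cost of $c$ is $\mathrm{SC}(c)=\frac1n\sum_v d(v,c)$. A lottery over candidates has *distortion* at most $\alpha$ if its expected social cost is at most $\alpha\min_c\mathrm{SC}(c)$ for every consistent $d$.

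### Previous results

The optimal deterministic distortion is 3 [1, 9, 12]. For unrestricted lotteries it lies between $2.1126$ [6] and $2.1248$ [3].

Cai, Gao, Ramakrishnan and Wang [4] showed that a uniform draw from a list of constant length, with repetitions allowed, can beat 3 by a constant. They conjectured that the smallest such length $N^\star$ is 2. The best previous results are these.

- Jia and Peng [11] proved $N^\star\le164$.
- Seddighin and Seddighin [14] achieved distortion $3-\varepsilon_*$ with two candidates and **possibly unequal probabilities** that depend on the election. Their constant satisfies $\log^*(1/\varepsilon_*)\ge4005$. They leave the conjecture itself open.
- Lotteries on two candidates cannot guarantee distortion below $7/3$ ([13]; see [11, 14]). For equal probabilities, the line instance of [2] gives the lower bound $1+\sqrt2$.
- For committees of $k$ distinct candidates with additive cost, the known bound in general metrics is 3 [10, 9]. The improvements in [4, 11] let a candidate hold several seats, and those in [2] are for the line.

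### New results

Throughout, $\varepsilon=10^{-16}$.

**Theorem 1.** Every election has candidates $a,b$, possibly equal, such that for every consistent $d$,
$$\tfrac12\big(\mathrm{SC}(a)+\mathrm{SC}(b)\big)\le(3-\varepsilon)\min_c\mathrm{SC}(c).$$
Such a pair can be found in polynomial time. Hence $N^\star=2$.

**Theorem 2.** For every election and every $2\le k\le|C|$, one can find in polynomial time a set $S$ of $k$ distinct candidates such that for every consistent $d$,
$$\sum_{c\in S}\mathrm{SC}(c)\le(3-\varepsilon/3)\min_{|S'|=k}\sum_{c\in S'}\mathrm{SC}(c).$$

**Theorem 3.** No rule that draws uniformly from a list of length two has distortion below $8/3$. The same holds for deterministic rules electing two distinct candidates under additive cost. No rule whose lotteries have support at most two has distortion below $23/9$.

We have not optimized $\varepsilon$, and we do not determine the exact optimum for two candidates.

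### Approach

We start from the Polar Comparison Rule of Babashah, Karimi, Seddighin and Shahkarami [2] for committees on the line. It fixes a first winner, then fills the next seat by a comparison deliberately biased toward the opposite side.

A general metric has no sides, so we put the bias on the voters. The second candidate wins a veto vote in which each voter is weighted by her dissatisfaction with the first (Section 3).

If this pair fails to beat 3, some candidate is preferred to both members almost unanimously, and so inherits their guarantee (Section 4). Section 5 uses this candidate to control further error terms. Section 6 then derives a contradiction from the existence of undominated pairs.

## 2. Preliminaries

Unless stated otherwise, $\Pr$ and $\mathbb E$ refer to a uniformly random voter. Put
$$q(a,c)=\Pr[a\succ_v c],\qquad q^+(a,c)=\Pr[a\succeq_v c].$$
These differ only when $a=c$. Transitivity of the rankings gives
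$$q(a,c)\le q(a,b)+q(b,c),\qquad q^+(a,c)\le q^+(a,b)+q(b,c).\tag{1}$$

Let $P$ be the distribution of a random voter's top choice. For $c\in C$ and $J\subseteq C$, define
$$B_v(c)=\{j:c\succeq_v j\},\qquad Z_c(J)=\{v:B_v(c)\subseteq J\},\qquad \ell_c(J)=\Pr[Z_c(J)].$$
Note that $\ell_c(J)>0$ implies $c\in J$. The *deficiency* of $c$ is
$$\delta(c)=\max_{J\subseteq C}\big(\ell_c(J)-P(J)\big)\ge0.$$
This is the cut form of the matching deficiency used in [14].

If $v\in Z_c(J)$ and $c\succeq_v a$, then $v\in Z_a(J)$. Therefore
$$\ell_c(J)\le\ell_a(J)+q(a,c),\qquad \delta(c)\le\delta(a)+q(a,c).\tag{2}$$
A voter in $Z_a(J)$ strictly prefers every candidate outside $J$ to $a$, so
$$q^+(a,c)\le1-\ell_a(J)\qquad\text{for }c\notin J.\tag{3}$$

The next two lemmas are known. We include their short proofs.

**Lemma 1 (veto process [12]).** Let $w$ be a measure on $V$ and $Q$ a nonzero measure on $C$, with $w(V)\le Q(C)$. There are a measure $Q'\le Q$ of mass $w(V)$ and a nonempty set $W$, with $\operatorname{supp}(Q-Q')\subseteq W\subseteq\operatorname{supp}Q$, that have the following property. The measure $w$ can be transported to $Q'$ with each voter $v$ sending mass only to $\bigcap_{c\in W}B_v(c)$. In particular,
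$$w\Big(\bigcup_{c\in W}Z_c(J)\Big)\le Q'(J)\qquad\text{for all }J.$$

*Proof.* The voters act in turn. Voter $v$ removes mass $w(v)$ from $Q$, always taking it from her least preferred candidate that still has mass. Let $Q'$ be the measure removed. Let $W$ consist of the candidates with mass left or, if there are none, of the last candidate exhausted. Every member of $W$ is available during every removal, which proves the claim. ∎

When $w(V)=Q(C)$, we have $Q'=Q$, and we call the member of $W$ a *veto winner for $(w,Q)$*.

**Lemma 2 (repair lemma [14]).** For every $a\in C$ and $J\subsetneq C$,
$$\min_{c\notin J}\delta(c)\le\delta(a)+P(J)-\ell_a(J).$$

*Proof.* In a *$c$-flow*, each voter $v$ sends at most $1/n$ in total to $B_v(c)$, and each candidate $j$ receives at most $P(j)$. By max-flow min-cut, the maximum value of a $c$-flow is $1-\delta(c)$.

Take a maximum $a$-flow and keep only the part sent by $Z_a(J)$. This part has value at least $\ell_a(J)-\delta(a)$. It ends in $J$, so the unused voter mass is at least $1-P(J)$.

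Let $w$ be a portion of the unused mass with total $1-P(J)$. Let $c\notin J$ be a veto winner for $(w,P|_{C\setminus J})$; if $P(J)=1$, take any $c\notin J$. Every voter in $Z_a(J)$ prefers $c$ to $a$. So the retained flow and the veto transport together form a $c$-flow, of value at least $\ell_a(J)-\delta(a)+1-P(J)$. ∎

## 3. Polar comparison in an arbitrary election

Write $g(y)=y(1-y)$ and $\varphi(y)=y-g(y)/24$. On $[0,1]$, the function $g$ is 1-Lipschitz, $\varphi$ is increasing, and $\varphi(y)\le y$.

**Lemma 3.** For every probability distribution $Q$ on $C$, there are $a,b\in\operatorname{supp}Q$ such that for all $J$,
$$\Pr[Z_a(J)\cap Z_b(J)]\le Q(J)-\tfrac15g(Q(J)).$$

*Proof.* We use the rank-line representation of [5]. For each voter $v$, partition $[0,1]$ into intervals of lengths $Q(c)$, for $c\in\operatorname{supp}Q$, ordered from her worst candidate to her best. Let $h_v(c)\in(0,1)$ be the average of $\xi^4$ over $\xi$ in the interval of $c$. Then $\sum_cQ(c)h_v(c)=1/5$.

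Let $a\in\operatorname{supp}Q$ maximize $\mathbb E\,h_v(a)$, and let $H\in[1/5,1)$ be the maximum. Give voter $v$ the weight $w(v)=(1-h_v(a))/n$. Let $b$ be a veto winner for $(w,(1-H)Q)$.

Fix $J$ and put $y=Q(J)$. By Lemma 1,
$$\mathbb E\big[(1-h_v(a))\mathbf 1_{Z_b(J)}\big]\le(1-H)y.\tag{4}$$
We claim that
$$\mathbb E\big[h_v(a)\mathbf 1_{Z_a(J)}\big]\le Hy^2.\tag{5}$$
This is immediate if $y=1$. If $y=0$, then $a\notin J$ and $Z_a(J)$ is empty.

Otherwise, take $v\in Z_a(J)$. The right endpoint of her interval for $a$ is $u=Q(B_v(a))\le y$. Her intervals for the candidates outside $J$ lie in $[u,1]$ and have total length $1-y$. Their mean position is therefore at least $u+(1-y)/2$. Hence
$$\sum_{c\in\operatorname{supp}Q\setminus J}\frac{Q(c)}{1-y}h_v(c)\ge\Big(u+\frac{1-y}2\Big)^4\ge u^2(u+1-y)^2\ge\frac{u^4}{y^2}\ge\frac{h_v(a)}{y^2}.$$
The first three inequalities use Jensen's inequality, AM–GM, and $u\le y$, respectively. The left side is nonnegative for every voter, and its average over all voters is at most $H$ by the choice of $a$. This proves (5).

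Adding (4) and (5) gives $\Pr[Z_a(J)\cap Z_b(J)]\le y-Hg(y)$. ∎

**Lemma 4.** Every election has candidates $a,b$ with
$$\ell_a(J)+\ell_b(J)\le2\varphi(P(J))\qquad\text{for all }J.$$

*Proof.* Apply Lemma 1 to the measure $P$ and the weights $w(v)=3/(4n)$. This writes $P=\frac34P'+\frac14Q$, where $P'$ and $Q$ are probability distributions and $\frac34P'$ is the removed part. Take $a,b\in\operatorname{supp}Q$ from Lemma 3.

Fix $J$, and put $p'=P'(J)$, $y=Q(J)$, $f=y-g(y)/5$ and $p=P(J)=(3p'+y)/4$. The union of $Z_a(J)$ and $Z_b(J)$ has probability at most $p'$ by Lemma 1. Their intersection has probability at most $\min(p',f)$. Thus
$$\ell_a(J)+\ell_b(J)\le p'+\min(p',f)=2p-\frac{g(y)}{10}-\frac{|p'-f|}2.$$
Moreover,
$$g(p)\le g(y)+\tfrac34|p'-y|\le\tfrac{23}{20}g(y)+\tfrac34|p'-f|\le12\Big(\frac{g(y)}{10}+\frac{|p'-f|}2\Big).$$
So $\ell_a(J)+\ell_b(J)\le2p-g(p)/12=2\varphi(p)$. ∎

Call a pair $(a,b)$ *$\eta$-balanced* if
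$$\ell_a(J)+\ell_b(J)\le P(J)+\varphi(P(J))+\eta\qquad\text{for all }J.$$
The pair in Lemma 4 is $0$-balanced.

## 4. How a balanced pair can fail

Call $(a,b)$ *bad* if there are a consistent $d$ and a candidate $o$ with
$$\mathrm{SC}(a)+\mathrm{SC}(b)>2(3-\varepsilon)\,\mathrm{SC}(o).$$
We call $(d,o)$ a *witness*. We analyze witnesses by the level-set method of [6, 7]. For $t\ge0$, put
$$x_c=d(c,o),\qquad \rho_v=2d(v,o),\qquad J_t=\{c:x_c>t\},\qquad r(t)=\Pr[\rho_v>t].$$
Then $o\notin J_t$ and $\int_0^\infty r(t)\,dt=2\,\mathrm{SC}(o)$.

If $c\succeq_v j$, then $d(v,c)\le d(v,j)\le d(v,o)+x_j$. Since $x_c\le d(v,o)+d(v,c)$, we get
$$c\succeq_v j\ \Longrightarrow\ x_c\le x_j+\rho_v.\tag{6}$$
Taking $c$ to be the top choice of $v$ and $j=o$ gives
$$P(J_t)\le r(t).\tag{7}$$
We also have $d(v,c)-d(v,o)\le\min_{j\in B_v(c)}x_j$. This minimum exceeds $t$ exactly when $v\in Z_c(J_t)$. Therefore
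$$\mathrm{SC}(c)-\mathrm{SC}(o)\le\int_0^\infty\ell_c(J_t)\,dt.\tag{8}$$

Finally, define
$$G(t)=2r(t)-\ell_a(J_t)-\ell_b(J_t),\qquad \tau=\min\{t\ge0:r(t)\le1/3\}.$$

**Lemma 5.** Let $(a,b)$ be $\eta$-balanced with $0\le\eta\le1/200$, and suppose it has a witness $(d,o)$. Then:

**(a)** $x_a,x_b\le2\tau$.

**(b)** If $t<\tau$ and $c\notin J_t$, then $q^+(a,c)+q^+(b,c)\le145\,(G(t)+\eta)$.

**(c)** $\displaystyle\int_0^\tau G(t)\,dt+\int_\tau^{2\tau}\big(G(t)-\varepsilon r(t)\big)\,dt<\varepsilon\tau$. In particular, $\tau>0$.

**(d)** $q^+(a,o)+q^+(b,o)<145\,(2\eta+\varepsilon)$.

*Proof.* By balance, (7), and monotonicity of $\varphi$,
$$G(t)\ge g(r(t))/24-\eta.\tag{9}$$

(a) We have $\ell_a(J_\tau)\le\frac13+\varphi(\frac13)+\eta=\frac23-\frac1{108}+\eta<\frac23$, while $r(\tau)\le\frac13$. So some voter $v$ has both $\rho_v\le\tau$ and $v\notin Z_a(J_\tau)$. She weakly prefers $a$ to some $j$ with $x_j\le\tau$. By (6), $x_a\le2\tau$. The same argument applies to $b$.

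(b) Here $r(t)>1/3$, so (9) gives $1-r(t)\le72(G(t)+\eta)$. By (3),
$$q^+(a,c)+q^+(b,c)\le G(t)+2(1-r(t))\le145\,(G(t)+\eta).$$

(c) The witness inequality and (8) give $\int_0^\infty(G-\varepsilon r)\,dt<0$. For $t\ge2\tau$, part (a) gives $G=2r$, so the integrand is nonnegative there. Discard this range, and use $r\le1$ on $[0,\tau)$.

(d) On $[\tau,2\tau)$, inequality (9) gives $G-\varepsilon r\ge r/36-\varepsilon r-\eta\ge-\eta$. By (c), some $t<\tau$ has $G(t)<\eta+\varepsilon$. Apply (b) with $c=o$. ∎

**From here to the end of Section 6, assume for contradiction that every pair is bad.**

Apply Lemma 5(d) to the pair $(a,b)$ of Lemma 4. It gives a candidate $z$ with $q(a,z)+q(b,z)<145\varepsilon$. Averaging (2) over $a$ and $b$ gives
$$\ell_z(J)\le\varphi(P(J))+73\varepsilon\qquad\text{for all }J.\tag{10}$$
Fix this $z$. Then $\delta(z)\le73\varepsilon$, and
$$(z,c)\text{ is }(\delta(c)+73\varepsilon)\text{-balanced for every }c\in C.\tag{11}$$

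## 5. Local minima of the deficiency

Set
$$\theta=\frac1{2000},\qquad\gamma=\frac1{80},\qquad\beta=\frac{\gamma-\theta}2=0.006.$$

The next lemma is the step that handles equal probabilities. For a suitable pair $(z,b)$, the gain on $[0,\tau)$ and the possible loss on $[\tau,2\tau)$ cancel to first order. We obtain a strict gain by pairing each low level with a suitable high level.

**Lemma 6.** Suppose that $c_0$ has deficiency $\delta_0\le10^{-3}$ and that
$$\delta(c)\ge\delta_0-\theta\,q(c_0,c)\qquad\text{for all }c\in C.\tag{12}$$
Then $\delta_0<10^6\varepsilon$.

*Proof.* Suppose that $\delta_0\ge10^6\varepsilon$.

**Choosing a partner for $z$.** Write $s(c)=q(c_0,c)$, and let
$$N=\{c:\delta(c)+\gamma s(c)\le(1+\beta)\delta_0\}.$$
This set contains $c_0$. For $c\in N$, inequality (12) gives $(\gamma-\theta)s(c)\le\beta\delta_0$. Also $s(c)\ge\delta(c)-\delta_0$ by (2), so $(1+\gamma)(\delta(c)-\delta_0)\le\beta\delta_0$. Thus
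$$s(c)\le\frac{\delta_0}2,\qquad\delta(c)\le\Big(1+\beta-\frac\beta{81}\Big)\delta_0\qquad\text{for }c\in N.\tag{13}$$

Let $P_N$ be the distribution of a random voter's favorite member of $N$. Let $b\in N$ be a veto winner for uniform voter weights and $P_N$. Then
$$\ell_b(J)\le P_N(J)\qquad\text{for all }J.\tag{14}$$
By (11) and (13), the pair $(z,b)$ is $\eta$-balanced, where
$$\eta=\delta(b)+73\varepsilon\le1.01\,\delta_0<1/200.$$
Fix a witness for $(z,b)$, and use the notation of Section 4 for it.

**Bounds at individual levels.** For $t<\tau$, let $o_t$ minimize $\delta$ over $C\setminus J_t$. Apply Lemma 2 to $z$ and to $b$, and use (7). This gives
$$G(t)\ge2\delta(o_t)-\eta.\tag{15}$$
For $t'\ge\tau$, inequalities (10) and (7) give $r(t')-\ell_z(J_{t'})\ge r(t')/36-73\varepsilon$. Since $1/36-\varepsilon\ge2\gamma$,
$$G(t')-\varepsilon r(t')\ge2\gamma r(t')-73\varepsilon+\big(r(t')-\ell_b(J_{t'})\big).\tag{16}$$

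**Pairing the levels.** Let
$$T=\min\{t\ge\tau:\ell_b(J_t)\le\delta_0/2\}.$$
By Lemma 5(a), $\tau\le T\le2\tau$. Define
$$t'=\begin{cases}T-t,&0<t<T-\tau,\\ t+\tau,&T-\tau<t<\tau.\end{cases}$$
Up to finitely many points, this is a measure-preserving bijection from $(0,\tau)$ to $(\tau,2\tau)$. We will show that, for all but finitely many $t$,
$$G(t)+G(t')-\varepsilon r(t')\ge\varepsilon.\tag{17}$$
Integrating (17) contradicts Lemma 5(c).

**Case 1: $0<t<T-\tau$.** Let $J^*=\{c:x_c\ge T\}$. This set equals $J_u$ for $u$ slightly smaller than $T$. Since $T>\tau$, the definition of $T$ gives $\ell_b(J^*)>\delta_0/2$. By (2) and (13),
$$\ell_{c_0}(J^*)\ge\ell_b(J^*)-s(b)>0.$$
Hence $c_0\in J^*$.

Excluding finitely many $t$, we may assume that $\Pr[\rho_v\ge t']=r(t')$. By (6), a voter who weakly prefers some member of $J^*$ to $o_t$ has $\rho_v\ge T-t=t'$. We deduce that
$$\delta(o_t)+\gamma r(t')\ge(1+\beta)\delta_0,\tag{18}$$
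as follows.

- Suppose $o_t\notin N$. Since $c_0\in J^*$, we have $r(t')\ge s(o_t)$. The definition of $N$ gives (18).
- Suppose $o_t\in N$. Every voter weakly prefers her favorite member of $N$ to $o_t$. By (14), $r(t')\ge P_N(J^*)>\delta_0/2$. By (12) and (13), $\delta(o_t)\ge\delta_0-\theta\delta_0/2$. The definition of $\beta$ gives (18).

The last bracket in (16) is at least $-\delta(b)$, by (7). Adding (15) and (16), and then using (18) and (13), we obtain
$$G(t)+G(t')-\varepsilon r(t')\ge2(1+\beta)\delta_0-2\delta(b)-146\varepsilon\ge\frac{2\beta}{81}\delta_0-146\varepsilon.$$
This is at least $\varepsilon$, because $2\beta\cdot10^6/81>148$.

**Case 2: $T-\tau<t<\tau$.** Now $t'>T$, so $\ell_b(J_{t'})\le\delta_0/2$. By (16),
$$G(t')-\varepsilon r(t')\ge-\delta_0/2-73\varepsilon.$$
We claim that $G(t)\ge0.6\,\delta_0$. Otherwise, (1), (13) and Lemma 5(b) give
$$s(o_t)\le s(b)+q(b,o_t)\le(0.5+145\cdot1.61)\,\delta_0<300\,\delta_0.$$
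Then (12) gives $\delta(o_t)\ge0.85\,\delta_0$, and (15) gives $G(t)\ge0.69\,\delta_0$, a contradiction.

The left side of (17) is therefore at least $0.1\,\delta_0-73\varepsilon\ge\varepsilon$. ∎

## 6. Proof of Theorem 1

We need a weak form of the theorem on undominated committees in [5]. The proof follows their sampling idea and does not use our standing assumption.

**Lemma 7.** Every nonempty $K\subseteq C$ contains $a,b$, possibly equal, with
$$q^+(a,c)+q^+(b,c)\ge1/6\qquad\text{for all }c\in K.$$

*Proof.* Apply the minimax theorem to the skew-symmetric matrix $q(c,j)-q(j,c)$ on $K$. It gives a distribution $D$ on $K$, a maximal lottery [8], with $\sum_jD(j)q(c,j)\le1/2$ for all $c\in K$. Writing $\lambda_v(c)=D(\{j:c\succ_v j\})$, this says $\mathbb E\,\lambda_v(c)\le1/2$.

Independently draw $a,b$ from $D$ and $\xi,\xi'$ uniformly from $[0,1]$. For each fixed voter $v$, the variables
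$$U_v=\lambda_v(a)+\xi D(a),\qquad U'_v=\lambda_v(b)+\xi'D(b)$$
are independent and uniform on $[0,1]$. Their maximum has mean $2/3$. We may therefore fix $a,b,\xi,\xi'$ so that the average of $\max(U_v,U_v')$ over the voters is at least $2/3$.

If $v$ strictly prefers $c$ to both $a$ and $b$, then $\lambda_v(c)\ge\max(U_v,U_v')$. Hence, for every voter,
$$\mathbf 1[a\succeq_v c\text{ or }b\succeq_v c]\ge\max(U_v,U'_v)-\lambda_v(c).$$
Averaging over the voters gives the lower bound $2/3-1/2=1/6$. ∎

*Proof of Theorem 1.* Put $\zeta=10^{-7}$ and
$$K=\{c:q(z,c)\le\zeta\}.$$
This set contains $z$. Take $a,b\in K$ from Lemma 7. We construct a member of $K$ that violates the conclusion of that lemma.

**Step 1.** By (2) and (10), the pair $(a,b)$ is $(2\zeta+146\varepsilon)$-balanced. Lemma 5(d) gives a candidate $o$ with
$$q^+(a,o)+q^+(b,o)<145(4\zeta+293\varepsilon)<600\zeta.$$
One of the two terms is below $300\zeta$. By (2),
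$$\delta(o)\le73\varepsilon+\zeta+300\zeta\le302\zeta.$$

**Step 2.** Let $c_0$ minimize $\delta(c)+\theta q(o,c)$ over $C$. Comparing with $c=o$ gives
$$\delta(c_0)\le302\zeta<10^{-3},\qquad q(o,c_0)\le302\zeta/\theta=0.0604.$$
Minimality of $c_0$ and the inequality $q(o,c)\le q(o,c_0)+q(c_0,c)$ imply (12). By Lemma 6, $\delta(c_0)<10^6\varepsilon$.

**Step 3.** By (11), the pair $(z,c_0)$ is $(10^6+73)\varepsilon$-balanced. Lemma 5(d) gives a candidate $o'$ with
$$q(z,o')+q(c_0,o')<145(2\cdot10^6+147)\varepsilon<3\cdot10^{-8}<\zeta.$$
In particular, $o'\in K$. However, (1) gives
$$q^+(a,o')+q^+(b,o')\le600\zeta+2(0.0604+\zeta)<0.13<1/6.$$
This contradicts Lemma 7. Hence some pair is not bad.

**Computation.** For fixed $a,b,o$, the existence of a witness $(d,o)$ is a linear feasibility problem in the distances. Impose the pseudometric and consistency constraints together with
$$\mathrm{SC}(a)+\mathrm{SC}(b)-2(3-\varepsilon)\mathrm{SC}(o)=1,$$
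which loses no generality by scaling. Solving these $|C|^3$ linear programs identifies a pair that is not bad. ∎

## 7. Committees: proof of Theorem 2

The choices below depend only on the rankings. For the analysis, fix a consistent $d$. List the candidates as $o_1,o_2,\dots$, with social costs $\omega_1\le\omega_2\le\cdots$.

**The case $k=2$.** Take $a,b$ from Theorem 1. If $a\ne b$, elect them. Their total cost is at most $(3-\varepsilon)(\omega_1+\omega_2)$.

If $a=b$, then $\mathrm{SC}(a)\le(3-\varepsilon)\omega_1$. Let $j_u$ be voter $u$'s favorite candidate other than $a$. Let $b'\neq a$ be a veto winner for uniform voter weights and the distribution of $j_u$. Elect $\{a,b'\}$.

Lemma 1 gives a coupling $(v,u)$ of two uniformly random voters such that $b'\succeq_v j_u$ always holds. Choose $o\in\{o_1,o_2\}\setminus\{a\}$. Then
$$d(v,b')\le d(v,j_u)\le d(v,u)+d(u,o)\le d(v,o_1)+d(u,o_1)+d(u,o).$$
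Thus $\mathrm{SC}(b')\le2\omega_1+\omega_2$. The committee costs at most
$$(5-\varepsilon)\omega_1+\omega_2\le(3-\varepsilon/2)(\omega_1+\omega_2).$$

**General $k$.** We compose rules as in [10, 2]. If $k$ is odd, first elect a veto winner for uniform weights and $P$. By (7) and (8), its cost is at most $3\omega_1$. Then repeatedly apply the two-seat rule to the candidates not yet elected.

After $j$ candidates have been removed, the two cheapest remaining candidates cost at most $\omega_{j+1}+\omega_{j+2}$ together. So the committee costs at most
$$(3-\varepsilon/2)\sum_{i\le k}\omega_i+\frac\varepsilon2\,\omega_1\,\mathbf 1[k\text{ odd}]\le(3-\varepsilon/3)\sum_{i\le k}\omega_i.$$
The last step uses $k\ge3$ when $k$ is odd. ∎

## 8. Lower bounds: proof of Theorem 3

We use a product of two cyclic elections, a standard construction in the study of Condorcet winning sets (see [5]).

Let $M\ge3$, and let $V$ and $C$ be copies of $\mathbb Z_3\times\mathbb Z_M$. Voter $(i,j)$ ranks the candidates $(i',j')$, best first, in increasing lexicographic order of
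$$\big((i'-i)\bmod3,\ (j'-j)\bmod M\big).$$
Call the first coordinate the *block*. Consider a lottery that chooses $a$ with probability $p$ and $b$ with probability $1-p$.

**Both candidates lie in one block $i$.** This includes the case $a=b$. Take the graph on vertices $O,A,B,X,Y$ with unit edges $XA,XB,XO,YB,YO$.

Place the candidates of blocks $i-1,i,i+1$ at $O,A,B$, respectively. Place the voters of those blocks at $O,X,Y$, respectively. The three voter groups have shortest-path distances
$$(0,2,2),\qquad(1,1,1),\qquad(1,3,1)$$
to $(O,A,B)$, so this pseudometric is consistent. Candidates at $O$ cost $2/3$, and candidates at $A$ cost 2. The ratio is 3, both for the lottery and for a two-member committee.

**The candidates lie in different blocks.** After renaming, $a$ lies in block $i$ and $b$ in block $i+1$.

For any candidate $o$, use the following metric from [6]. Set $d(v,c)=1$ if $c\succeq_v o$, and $d(v,c)=3$ otherwise. Distinct voters are at distance 2, as are distinct candidates. This metric is consistent, and
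$$\mathrm{SC}(c)=1+2q(o,c).$$

For a candidate $c=(i',j')$, write $c^+=(i',j'-1)$. Then
$$q(c^+,c)=1-1/M,\qquad q(a^+,b)=2/3,\qquad q(b^+,a)=1/3.$$
Taking $o=a^+$ and $o=b^+$ shows that the distortion is at least
$$1+2\max\Big\{\frac{2+p}3,\ 1-\frac{2p}3\Big\}-\frac2M.$$
For $p=1/2$, this equals $8/3-2/M$. For every $p$, it is at least $23/9-2/M$, with equality at $p=1/3$.

Finally, in the metric for $o=a^+$, the committee $\{a^+,a^{++}\}$ costs $2+2/M$, while $\{a,b\}$ costs $16/3-2/M$. Letting $M\to\infty$ proves all three statements. ∎
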